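\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{corollary}[mytheorem]{Corollary}
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[mytheorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
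\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A short proof of the Main Conjecture]{A short proof of the Iwasawa Main Conjecture for semistable abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Main Conjecture of Lai, Longhi, Tan and Trihan over the arithmetic $\ZZ_p$-extension of a function field, by reducing it to the determinant of a square matrix attached to a pair of lattices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the Iwasawa Main Conjecture in the case established by Lai, Longhi, Tan and Trihan \cite{LLTT}. Let $p$ be any prime, $k$ the field with $q=p^a$ elements, and $K$ the function field of a smooth proper geometrically connected curve $C/k$ of genus $\kappa$. Let $k_\infty$ be the $\ZZ_p$-extension of $k$ and put $K_\infty:=Kk_\infty$. The group $\Gamma:=\Gal(K_\infty/K)=\Gal(k_\infty/k)$ is topologically generated by $\gamma=\Fr_q\colon x\mapsto x^q$. We put $\La:=\ZZ_p[[\Gamma]]$, with fraction field $Q(\La)$. On a Pontryagin dual $M^\vee$ the action is $(\gamma y)(m)=y(\gamma^{-1}m)$.

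Fix a semistable abelian variety $A/K$ of dimension $g$, with N\'eron model $\A/C$ and set of bad places $Z$, and put $X_p(A/K_\infty):=\Sel_{p^\infty}(A/K_\infty)^\vee$. For a place $v$ let $\deg v:=[k(v):k]$ and $\Fr_v:=\gamma^{\deg v}$. The identity component of the fibre $\A_v$ is an extension of an abelian variety $B_v/k(v)$, of dimension $g(v)$, by a torus. Let $\beta_1^{(v)},\dots,\beta_{2g(v)}^{(v)}$ be the eigenvalues of the Frobenius endomorphism of $B_v/k(v)$. Let $\zeta_1,\dots,\zeta_l$ be the eigenvalues of $\gamma$ on the Tate module $T_p(A(K_\infty))$, and put $\delta:=-\deg\Lie(\A)$.

We fix embeddings of $\bar\QQ$ in $\CC$ and in $\bar\QQ_p$. A continuous character $\omega\colon\Gamma\to\CC^\times$ has finite order, so it defines a homomorphism $\La\to\bar\QQ_p$. The twisted Hasse-Weil $L$-function without the factors at $Z$ is $L_Z(A,\omega,s):=L(\omega(\gamma)^{-1}q^{-s})$, where
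$$L(t):=\prod_{v\notin Z}\prod_{i=1}^{2g}\big(1-\beta_i^{(v)}t^{\deg v}\big)^{-1}\in\ZZ[[t]]$$
(see Remark \ref{r:conv} for the normalization). The result to be proved is \cite[Theorem 1.1]{LLTT}, with the explicit factor given in \cite[Proposition 2.2.4]{LLTT}.

\begin{theorem}\label{t:main}
The $\La$-module $X_p(A/K_\infty)$ is finitely generated and torsion. Let $c_{A/K_\infty}$ generate its characteristic ideal. There is an element $\cL_{A/K_\infty}\in Q(\La)$ which can be evaluated at every continuous character $\omega\colon\Gamma\to\CC^\times$ and satisfies
\begin{gather}
\omega(\cL_{A/K_\infty})=L_Z(A,\omega,1),\label{e:interp}\\
\cL_{A/K_\infty}\equiv\star_{A,K_\infty}\cdot c_{A/K_\infty}\mod\La^\times,\label{e:imc}
\end{gather}
where
$$\star_{A,K_\infty}:=\frac{q^{-g(\deg Z+\kappa-1)-\delta}\cdot\prod_{v\in Z}\prod_{i=1}^{2g(v)}(\beta_i^{(v)}-\Fr_v^{-1})}{\prod_{i=1}^l(1-\zeta_i^{-1}\gamma)(1-\zeta_i^{-1}\gamma^{-1})}\,.$$
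\end{theorem}

The element is $\cL_{A/K_\infty}=L(q^{-1}\gamma^{-1})$. We obtain \eqref{e:imc} in Theorem \ref{t:imc} and then deduce \eqref{e:interp} in Theorem \ref{t:interp}.

\subsubsection{A closer look at the proof}
Like \cite{LLTT}, we start from the description by Kato and Trihan \cite{KT03} of Selmer groups and $L$-functions over global fields in terms of crystalline cohomology. What we need from it is stated in Theorem \ref{t:KT}, and concerns only the finite layers of the tower. No result of \cite{LLTT} is used.

The passage to $\La$-modules rests on one statement of linear algebra. Let $k_n/k$ be the extension of degree $p^n$, and put
$$W:=W(k),\qquad E_n:=W(k_n)\otimes_{\ZZ_p}\QQ_p/\ZZ_p,\qquad E:=\bigcup_nE_n\,.$$
Write $\sigma$ for the Frobenius of Witt vectors, so that $\sigma^a=\gamma$ on $E$.

\begin{theorem}\label{t:lattice}
Let $\varphi$ be a $\sigma$-linear endomorphism of a finite dimensional $W[\frac1p]$-vector space $V$, and let $I\subset P$ be $W$-lattices in $V$ with $\varphi(I)\subset P$. Then
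$$1-\varphi\otimes\sigma\colon I\otimes_WE\lra P\otimes_WE$$
is surjective. The dual of its kernel is a finitely generated torsion $\La$-module with characteristic element
$$[P:I]\cdot\det(1-\gamma^{-1}\varphi^a,V).$$
\end{theorem}

\noindent The proof is in \S\ref{ss:det}. The main point of this paper is to apply Theorem \ref{t:lattice} to the \emph{terms} of the crystalline complexes, before taking cohomology. The syntomic complex over $K_\infty$ is then represented by a complex of cotorsion $\La$-modules with known characteristic elements. Up to an explicit power of $q$, their alternating product is $L(q^{-1}\gamma^{-1})$. This replaces the analysis of crystalline cohomology with torsion coefficients and the degree by degree proof of torsion in \cite[\S2.1]{LLTT}, as well as the comparison of kernels and cokernels in \cite[\S3.1]{LLTT}.

A second simplification is that interpolation becomes a substitution in $L(t)$, and the absence of poles follows from \eqref{e:imc}. So we do not need twisted isocrystals, Tsuzuki's theorem, the K\"unneth formula or the $p$-adic theory of weights, all of which enter \cite[\S3.1]{LLTT}.

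We end with the sources of the other ideas. That $X_p(A/K_\infty)$ is torsion was first proved by Ochiai and Trihan \cite{OT09}. The comparison of $1-\varphi$ with the inclusion comes from \cite[Lemma 3.6]{KT03} and its extension to $\La$ in \cite{LLTT}. Semilinear determinants of this kind go back to Milne; see \cite{Mi86}. Our \S\ref{su:char} follows the plan of \cite[\S2.2]{LLTT}, from which we borrow the stabilization argument in Lemma \ref{l:global}; the use of Nakayama's lemma in \S\ref{ss:det} is also as in that paper. An expression for the $p$-adic $L$-function in terms of Frobenius eigenvalues appears in the last proof of \cite{LLTT}, and the corresponding substitution is familiar in the $\ell$-adic theory (see \cite{Wi14}). The closest later work is that of Trihan and Vauclair \cite{TV19}, who treat unramified $p$-adic Lie extensions. They too obtain torsion and the characteristic element together, using normic systems and $K$-theory, and they prove interpolation by descent to twisted rigid cohomology.

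\section{Syntomic cohomology and lattices}

\subsubsection{Notation}
Put $K_n:=Kk_n$ and $C_n:=C\times_kk_n$. The sign $\equiv$ denotes equality in $Q(\La)^\times/\La^\times$, and $f_M$ denotes a characteristic element of a finitely generated torsion $\La$-module $M$. Recall that $f_M$ is multiplicative in exact sequences and is a unit if $M$ is finite. If $M$ is the cokernel of a square matrix over $\La$ with nonzero determinant, then $f_M$ is that determinant. In particular, let $Y$ be a discrete $p$-primary $\Gamma$-module, cofinitely generated over $\ZZ_p$, and let $\lambda_i$ be the eigenvalues of $\gamma$ on $T_pY$. Then
\begin{equation}\label{e:eigen}
f_{T_pY}\equiv\prod_i(\gamma-\lambda_i),\qquad f_{Y^\vee}\equiv\prod_i(\gamma^{-1}-\lambda_i).
\end{equation}

\subsection{The cohomology}

\subsubsection{The results of Kato and Trihan}
Let $C^\#$ be $C$ with the log structure given by $Z$. Let $D$ be the covariant log Dieudonn\'e crystal of $A$ and $D^0$ the kernel of its projection onto $\Lie(\A)$ (\cite[\S\S4--5]{KT03}). The complexes of $W$-modules
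$$\bI:=\RR\Gamma_{crys}(C^\#/W,D^0(-Z)),\qquad\bP:=\RR\Gamma_{crys}(C^\#/W,D(-Z))$$
come with a linear map $\one\colon\bI\to\bP$, induced by the inclusion, and a $\sigma$-linear map $\varphi\colon\bI\to\bP$, the Frobenius divided by $p$. Let $N_n^i$ be the $i$th cohomology group of the mapping fibre of
\begin{equation}\label{e:syn}
\one\otimes1-\varphi\otimes\sigma\colon\bI\otimes^{\mathbb L}_WE_n\lra\bP\otimes^{\mathbb L}_WE_n\,.
\end{equation}
Since $W(k_n)$ is finite \'etale over $W$, the \v Cech-de Rham complexes computing $\bI$ and $\bP$ give those of $A/K_n$ on tensoring with $W(k_n)$, and $\varphi$ becomes $\varphi\otimes\sigma$. Thus $N_n^i$ is the syntomic cohomology of $C_n$ with $\QQ_p/\ZZ_p$-coefficients considered in \cite{KT03}, with its natural Galois action. The limit $N^i_\infty:=\varinjlim N_n^i$ is obtained by putting $E$ for $E_n$ in \eqref{e:syn}. Finally, let $A^t$ be the dual abelian variety, and put $\Sel_{\ZZ_p}:=\varprojlim_m\Sel_{p^m}$ and
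$$\M_n:=\bigoplus_{v\in Z}\A_v(k(v)\otimes_kk_n)[p^\infty].$$

\begin{mytheorem}[Kato-Trihan]\label{t:KT}\
\begin{enumerate}
\item The $W$-module $\bigoplus_i\coh^i(\bP)$ is finitely generated, and there is a distinguished triangle of complexes of $W$-modules
$$\bI\overset{\one}{\lra}\bP\lra\RR\Gamma(C,\Lie(\A)(-Z)).$$
\item Identifying $\bI[\frac1p]$ with $\bP[\frac1p]$ by $\one$, one has
$$L(t/q)=\prod_i{\det}_{W[\frac1p]}\big(1-t\varphi^a,\coh^i(\bP)[\tfrac1p]\big)^{(-1)^{i+1}}.$$
\item For each finite $n$, the group $N_n^i$ vanishes unless $0\le i\le2$. There are a natural exact sequence
$$0\to N_n^0\to A(K_n)[p^\infty]\to\M_n\to N_n^1\to\Sel_{p^\infty}(A/K_n)\to0$$
and a natural isomorphism $(N_n^2)^\vee\simeq\Sel_{\ZZ_p}(A^t/K_n)$.
\end{enumerate}
\end{mytheorem}

Here ``natural'' means compatible with $\Gamma$ and with restriction from $K_n$ to $K_{n+1}$, whose dual is corestriction. For (1) see \cite[\S\S5.4, 5.5, 5.11]{KT03} and the summary in \cite[\S2]{OT09}. Part (2) is the trace formula of \cite{EL93}, applied as in \cite[\S3.2]{KT03}. Part (3) combines the comparison with flat cohomology \cite[Proposition 5.13]{KT03} and the computation of the latter in \cite[\S2.5]{KT03}.\footnote{Trihan and Vauclair \cite{TV15} point out gaps in the published proof of the comparison and give a full proof, written for odd $p$. For $p=2$ we rely, exactly as \cite{LLTT} does, on the statement in \cite{KT03}.}

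\subsubsection{A complex of lattices}
Put $H^i:=\coh^i(C,\Lie(\A)(-Z))$. By the Riemann-Roch theorem,
\begin{equation}\label{e:RR}
\chi:=\dim_kH^0-\dim_kH^1=-g(\deg Z+\kappa-1)-\delta.
\end{equation}

\begin{lemma}\label{l:model}
The map $\one\colon\bI\to\bP$ can be represented by an inclusion $I^\bullet\subset P^\bullet$ of bounded complexes of finite free $W$-modules with $P^i/I^i\simeq H^i$, and $\varphi$ by a $\sigma$-linear map of complexes $I^\bullet\to P^\bullet$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:KT}(1), $\bP$ is represented by a bounded complex $P^\bullet$ of finite free modules. In the derived category, every morphism out of such a complex comes from a map of complexes. The third term of the triangle is a complex of $k$-vector spaces, so it is isomorphic to $H^\bullet$ with zero differential. We thus get a map $P^\bullet\to H^\bullet$.

For each element of a basis of $H^i$, add to $P^\bullet$ an acyclic complex $W\xrightarrow{=}W$ in degrees $i,i+1$, sending its first generator to that element and its second to zero. Now $P^\bullet\to H^\bullet$ is surjective, so its kernel $I^\bullet$ represents $\bI$. As $I^\bullet$ is again bounded and finite free, $\varphi\colon\bI\to\sigma_*\bP$ comes from a map of complexes.
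\end{proof}

\subsubsection{The determinant}\label{ss:det}
We now treat a single pair of lattices.

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Put $R:=W[[\Gamma]]=W\otimes_{\ZZ_p}\La$. The $R$-module $E^\vee$ is free of rank one; this is the normal basis theorem. Indeed $E^\vee/(p,\gamma-1)E^\vee$ is dual to $E[p]^\Gamma\simeq k$, so Nakayama's lemma for compact modules gives a surjection $R\to E^\vee$. It is the limit of the induced surjections $W[\Gal(k_n/k)]\to E_n^\vee$, which are bijective because both sides are free of rank $p^n$ over $W$.

For a lattice $M\subset V$, it follows that
$$M^*:=(M\otimes_WE)^\vee=\Hom_W(M,E^\vee)$$
is free over $R$, hence over $\La$, and that $M^*[\frac1p]=V^*:=\Hom_W(V,E^\vee[\frac1p])$. If $P/I\simeq\bigoplus_jW/p^{e_j}$, then adapted bases give $I^*/P^*\simeq\bigoplus_jR/p^{e_j}$. So the inclusion $P^*\subset I^*$, written in $\La$-bases, has determinant $\prod_jq^{e_j}=[P:I]$ up to a unit.

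Let $\tau\colon E^\vee\to E^\vee$ be the transpose of $\sigma$. It is $\La$-linear and $\sigma^{-1}$-linear over $W$, and $\tau^a=\gamma^{-1}$. The dual of the map in the theorem is $1-u\colon P^*\to I^*$, where $u$ is the endomorphism of $V^*$ given by
$$u(x)=\tau\circ x\circ\varphi,\qquad\text{so that}\qquad u^a(x)=\gamma^{-1}\cdot(x\circ\varphi^a).$$
To compute its determinant, extend scalars from $\La$ to $R$. Since $W\otimes_{\ZZ_p}W=\prod_{j\in\ZZ/a}W$, the module $W\otimes_{\ZZ_p}V^*$ is the direct sum of the $a$ twists of $V^*$ by the powers of $\sigma$. As $u$ is $\sigma^{-1}$-linear, $1\otimes u$ permutes these summands cyclically. Block row reduction therefore gives
$${\det}_{\La[\frac1p]}(1-u,V^*)={\det}_{R[\frac1p]}(1-u^a,V^*)=\det(1-\gamma^{-1}\varphi^a,V).$$
This is a polynomial in $\gamma^{-1}$ with constant term $1$. It is nonzero, since $\gamma$ is transcendental over $W[\frac1p]$.

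Hence $1-u\colon P^*\to I^*$ is given by a square matrix over $\La$ whose determinant is, up to a unit, $[P:I]\det(1-\gamma^{-1}\varphi^a,V)\neq0$. So it is injective and its cokernel is torsion with this characteristic element. Dualizing gives the theorem.
\end{proof}

\begin{corollary}\label{c:euler}
The $\La$-modules $(N^i_\infty)^\vee$ are finitely generated and torsion, and
$$L(q^{-1}\gamma^{-1})\equiv q^\chi\cdot\frac{f_{(N^1_\infty)^\vee}}{f_{(N^0_\infty)^\vee}f_{(N^2_\infty)^\vee}}\,.$$
\end{corollary}

\begin{proof}
We may compute the $\Gamma$-modules $N^i_\infty$ with the complexes of Lemma \ref{l:model}, because a linear (resp.\ $\sigma$-linear) homotopy $h$ gives a $\Gamma$-equivariant homotopy $h\otimes1$ (resp.\ $h\otimes\sigma$). By Theorem \ref{t:lattice}, the map $1-\varphi\otimes\sigma\colon I^\bullet\otimes_WE\to P^\bullet\otimes_WE$ is surjective in each degree. So $N^i_\infty=\coh^i(S^\bullet)$, where $S^\bullet$ is its kernel. By the same theorem each $(S^i)^\vee$ is finitely generated and torsion, with
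$$f_{(S^i)^\vee}\equiv|H^i|\cdot\det\big(1-\gamma^{-1}\varphi^a,P^i[\tfrac1p]\big).$$
Alternating products of characteristic elements, or of characteristic polynomials, do not change on passing to cohomology. By Theorem \ref{t:KT}(2) we get
$$\prod_if_{(N^i_\infty)^\vee}^{(-1)^{i+1}}\equiv\prod_if_{(S^i)^\vee}^{(-1)^{i+1}}\equiv q^{-\chi}L(q^{-1}\gamma^{-1}),$$
as claimed.
\end{proof}

\subsection{The characteristic element}\label{su:char}
Let $f_{A/K_\infty}$ denote the right hand side of the formula in Corollary \ref{c:euler}. It is the characteristic element of \cite[\S2.2]{LLTT}, the factor $q^\chi$ being the contribution of the Lie algebra.

\subsubsection{Arithmetic interpretation}
With $\M_\infty:=\varinjlim\M_n$, Theorem \ref{t:KT}(3) gives the exact sequence
\begin{equation}\label{e:five}
0\to N^0_\infty\to A(K_\infty)[p^\infty]\to\M_\infty\to N^1_\infty\to\Sel_{p^\infty}(A/K_\infty)\to0.
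\end{equation}
Thus $X_p(A/K_\infty)\subset(N^1_\infty)^\vee$ is finitely generated and torsion. The same holds for $A^t$, which is also semistable. We compute the remaining terms.

\begin{lemma}\label{l:local}
One has $f_{\M_\infty^\vee}\equiv\prod_{v\in Z}\prod_{i=1}^{2g(v)}(\beta_i^{(v)}-\Fr_v^{-1})$.
\end{lemma}

\begin{proof}
Consider the abelian variety $B:=\prod_{v\in Z}\Res_{k(v)/k}B_v$ over $k$. Its Frobenius has characteristic polynomial $h(x)=\prod_{v\in Z}\prod_i(x^{\deg v}-\beta_i^{(v)})$. A torus over a finite field of characteristic $p$ has no points of order $p$, and has trivial $\coh^1$ by Lang's theorem. As the component groups are finite, $\M_\infty$ contains $B(k_\infty)[p^\infty]$ with finite index.

The eigenvalues of Frobenius on $T_p(B(\bar k))$ are the roots of $h$ that are $p$-adic units, with their multiplicities (see \cite[Chapter V]{De72}). The group $\Gal(\bar k/k_\infty)$ is topologically generated by the prime-to-$p$ part of Frobenius, which acts on the generalized $\beta$-eigenspace by the Teichm\"uller representative of $\beta$. So the eigenvalues of $\gamma$ on $T_p(B(k_\infty))$ are the roots $\beta$ of $h$ with $|\beta-1|_p<1$. For every other root, $\gamma^{-1}-\beta$ is a unit. Hence $f_{\M_\infty^\vee}\equiv h(\gamma^{-1})$ by \eqref{e:eigen}.
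\end{proof}

\begin{lemma}\label{l:global}
No $\zeta_i$ is a $p$-power root of unity, and
$$f_{A(K_\infty)[p^\infty]^\vee}\equiv\prod_{i=1}^l(1-\zeta_i^{-1}\gamma^{-1}),\qquad f_{(N^2_\infty)^\vee}\equiv\prod_{i=1}^l(1-\zeta_i^{-1}\gamma).$$
\end{lemma}

\begin{proof}
The first assertion holds because each $A(K_n)[p^\infty]$ is finite, by the Mordell-Weil theorem. The $\zeta_i$ are units, so the first formula is \eqref{e:eigen}.

Put $Y:=A^t(K_\infty)[p^\infty]$, $Y_n:=A^t(K_n)[p^\infty]$, $T:=T_pY$ and $\nu_n:=\gamma^{p^n}-1$. As $A^t$ is isogenous to $A$, the eigenvalues of $\gamma$ on $T$ are the $\zeta_i$. In particular $\nu_n$ is invertible on $T[\frac1p]$. For $n\le\infty$ let $U_n:=T_p\Sel_{p^\infty}(A^t/K_n)$. Take the limit of the Kummer sequences
$$0\to Y_n/p^mY_n\to\Sel_{p^m}(A^t/K_n)\to\Sel_{p^\infty}(A^t/K_n)[p^m],$$
first over $m$ and then over $n$ under corestriction. By Theorem \ref{t:KT}(3), this gives an exact sequence
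$$0\lra\varprojlim Y_n\lra(N^2_\infty)^\vee\lra\varprojlim U_n\,.$$

The last term vanishes. Indeed, restriction from $K_n$ to $K_\infty$ on Selmer groups has kernel inside the finite group $\coh^1(\Gamma^{p^n},Y)=Y/\nu_nY$, so it embeds $U_n$ in $U_\infty$. The latter is finitely generated over $\ZZ_p$, because $X_p(A^t/K_\infty)$ is finitely generated and torsion. So the increasing chain of the $U_n$ is stationary, and from then on corestriction is multiplication by $p$.

As for the first term, the $\Gamma^{p^n}$-invariants $\nu_n^{-1}T/T$ of the divisible part $T[\frac1p]/T$ of $Y$ have bounded index in $Y_n$. Multiplication by $\nu_n$ identifies them with $T/\nu_nT$, and turns the norms $\nu_{n+1}/\nu_n$ into the natural projections. So $\varprojlim Y_n$ contains $\varprojlim T/\nu_nT=T$ with finite index, and \eqref{e:eigen} gives the second formula.
\end{proof}

\subsubsection{The factor $\star_{A,K_\infty}$}
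We can now collect the terms.

\begin{proposition}\label{p:star}
One has $f_{A/K_\infty}\equiv\star_{A,K_\infty}\cdot c_{A/K_\infty}$.
\end{proposition}

\begin{proof}
By \eqref{e:five},
$$f_{A/K_\infty}\equiv\frac{q^\chi\cdot f_{\M_\infty^\vee}}{f_{A(K_\infty)[p^\infty]^\vee}\,f_{(N^2_\infty)^\vee}}\cdot c_{A/K_\infty}\,.$$
Now insert \eqref{e:RR} and Lemmas \ref{l:local} and \ref{l:global}.
\end{proof}

\section{The Main Conjecture}

\subsection{The Main Conjecture and interpolation}

\subsubsection{The $p$-adic $L$-function}
By Theorem \ref{t:KT}(2), the series $L(t/q)\in\QQ[[t]]$ is a rational function over $W[\frac1p]$. Finding a denominator amounts to solving linear equations with rational coefficients, so we can write $L(t/q)=F(t)/G(t)$ with $F,G\in\QQ[t]$ coprime. We define
$$\cL_{A/K_\infty}:=L(q^{-1}\gamma^{-1})=F(\gamma^{-1})/G(\gamma^{-1})\in Q(\La)^\times.$$

\subsubsection{The Main Conjecture}
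The first congruence below is the form of the conjecture stated in \cite[Theorem 1.3]{LLTT}.

\begin{mytheorem}\label{t:imc}
One has $\cL_{A/K_\infty}\equiv f_{A/K_\infty}\equiv\star_{A,K_\infty}\cdot c_{A/K_\infty}$.
\end{mytheorem}

\begin{proof}
These are Corollary \ref{c:euler} and Proposition \ref{p:star}.
\end{proof}

\subsubsection{Interpolation}
It remains to exclude poles at characters of finite order.

\begin{mytheorem}\label{t:interp}
For every continuous $\omega\colon\Gamma\to\CC^\times$, the value $\omega(\cL_{A/K_\infty})$ is defined and equals $L_Z(A,\omega,1)$.
\end{mytheorem}

\begin{proof}
Put $z:=\omega(\gamma)^{-1}$ and $d:=\prod_i(1-\zeta_i^{-1}\gamma)(1-\zeta_i^{-1}\gamma^{-1})$. Since $z$ is a $p$-power root of unity, $\omega(d)\ne0$ by Lemma \ref{l:global}. Theorem \ref{t:imc} shows that $d\cdot\cL_{A/K_\infty}\in\La[\frac1p]$, that is,
$$d\cdot F(\gamma^{-1})\in G(\gamma^{-1})\La[\tfrac1p].$$
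If $G(z)$ were zero, applying $\omega$ would give $F(z)=0$, although $F$ and $G$ are coprime. So $G(z)\neq0$ and $\omega(\cL_{A/K_\infty})=F(z)/G(z)$. This is the value at $s=1$ of $L_Z(A,\omega,s)=F(zq^{1-s})/G(zq^{1-s})$.
\end{proof}

Theorem \ref{t:main} is now proved.

\begin{remark}\label{r:conv}
We compare our conventions with those of \cite{LLTT}. There $q^{-\delta}$ is the product of the volumes of the $\Lie(\A)(O_v)$ for the measures attached to a $K$-basis of $\Lie(A)$. The exterior product $e$ of this basis is a rational section of $\det\Lie(\A)$, and the volume at $v$ is $q^{\deg v\cdot\ord_ve}$. So the two definitions of $\delta$ agree.

The action on duals and the Frobenius element in the twisted Euler factors are left implicit in \cite{LLTT}. We have used the contragredient action and the geometric Frobenius $\Fr_v^{-1}$, which give $\star_{A,K_\infty}$ exactly as printed there. To use the transposed action and the arithmetic Frobenius instead, apply the involution $\gamma\mapsto\gamma^{-1}$ throughout. The only change in $\star_{A,K_\infty}$ is that $\Fr_v^{-1}$ becomes $\Fr_v$.
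\end{remark}

\end{document}
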